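\documentclass[a4paper,10pt]{amsart}

\usepackage{mathtools,amssymb,amsthm,enumitem,hyperref}
\usepackage[capitalise]{cleveref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ch}{\mathsf{T}}

\begin{document}

\title[The toral rank conjecture in a stable range]{Cohomology operations and the toral rank conjecture\\ in a stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}


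\begin{abstract}
Halperin's toral rank conjecture predicts that a finite complex with an almost free action of a torus of rank $r$ has total rational Betti number at least $2^r$. We prove the conjecture, in every rank and with no formality hypothesis, whenever the orbit space has dimension at most $3c-2$, where $c$ is the lowest odd degree in which the space has rational cohomology. For $(c-1)$-connected Poincar\'e duality spaces the range grows to $4c-3$. The proof pairs the higher cohomology operations of the action with line bundles on a product of projective lines, and bounds the total Betti number below by the solution of a discrete Chebyshev problem. We determine the order of growth of that solution, which shows that the factor $3$ is the exact threshold for this bound. We then apply the results to arbitrary torus actions on moment-angle complexes of sufficiently neighbourly complexes, and prove Carlsson's conjecture at odd primes in a similar range.
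\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Almost free actions lie at the opposite extreme from equivariantly formal ones. If a torus $T=(S^1)^r$ acts on a finite complex $X$ with finite stabilisers, then $H^*_T(X;\Q)$ is finite-dimensional, so nearly all of the polynomial ring $S=H^*(BT;\Q)$ has to be killed by the higher cohomology operations that the action induces on $H^*(X;\Q)$. The \emph{toral rank conjecture} of Halperin~\cite{Halperin} predicts how much cohomology this takes:
\begin{equation}\label{e_TRC}
\dim H^*(X;\Q)\geqslant 2^r.
\end{equation}
Carlsson~\cite{Carlsson} conjectured the same inequality, with coefficients in $\F_p$, for free actions of $(\Z/p)^r$.

The operations were introduced by Goresky, Kottwitz and MacPherson~\cite{GKM}, and they are the coefficients of the differential in the minimal Hirsch--Brown model $S\otimes H^*(X)$. Amelotte and Briggs~\cite{AB} showed that for the standard action on a moment-angle complex they assemble into the minimal free resolution of the Stanley--Reisner ring. When the Hirsch--Brown model of an almost free action is a resolution, that is, when the action is \emph{MOD-formal}, the inequality~\eqref{e_TRC} follows from Walker's proof of the total rank conjecture~\cite{Walker}. Amann and Zoller~\cite{AZ} established many cases of the toral rank conjecture along these lines, among them actions with formal orbit space.

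A general Hirsch--Brown model is only a differential graded module, and for these the algebraic form of~\eqref{e_TRC} is false: Iyengar and Walker~\cite{IW} found examples whose rank has order $2^r/\sqrt r$. Their examples have cohomology in degrees $0$ and $3$ only, so bounding the dimension of the orbit space does not by itself restore the algebraic statement. Characteristic two is different. There VandeBogert~\cite{V} has recently proved Carlsson's conjecture, which gives~\eqref{e_TRC} for free actions on spaces whose homology has no $2$-torsion. For rational coefficients in general, and for odd primes, we are left with the following.

\begin{question}\label{question}
Which conditions on the space $X$ alone force the bound $2^r$ for every action on $X$, whether or not the action is formal in any sense?
\end{question}

Our main result answers \cref{question} in a stable range. Below, $N$ is the largest degree in which $X$ has nonzero cohomology. Thus $N-r\leqslant\dim X/T$, with equality for closed orientable manifolds.

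\begin{theorema}\label{thm_A}
Let $T=(S^1)^r$ act almost freely on a finite $T$-CW complex $X$, and let $c$ be a positive odd integer. Then $\dim H^*(X;\Q)\geqslant 2^r$ in each of the following cases:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{i_general} $H^n(X;\Q)=0$ for all odd $n<c$, and $N-r\leqslant 3c-2$;
\item\label{i_PD} $H^*(X;\Q)$ satisfies Poincar\'e duality, $\widetilde H^n(X;\Q)=0$ for all $n<c$, and $N-r\leqslant 4c-3$.
\end{enumerate}
\end{theorema}

For instance, part~\ref{i_general} applies to all simply connected spaces with $\dim X/T\leqslant 7$ and to all $3$-connected spaces with $\dim X/T\leqslant 13$. There is no restriction on the rank, on the products in cohomology, or on torsion. The bound is attained within one dimension of the edge of each range, by $(S^c)^3$ and $(S^c)^4$ respectively.

\cref{thm_A} comes from an inequality that holds for every almost free action. For real numbers $A>0$ and $B$ we set
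\begin{equation}\label{e_extremal}
E_n(A,B)=\sup\big\{\,|P(0)| \;:\; P\in\R[x],\ \deg P\leqslant n,\ |P(d)|\leqslant 1\text{ for all }d\in[A,B]\cap\Z\,\big\}.
\end{equation}

\begin{theorema}\label{thm_B}
Let $T=(S^1)^r$ act almost freely on a finite $T$-CW complex $X$, and let $c$ be a positive odd integer such that $H^n(X;\Q)=0$ for all odd $n<c$. Then
\[
\dim H^{\geqslant c}(X;\Q)\ \geqslant\ E_{r-1}\Big(\frac{c+1}{2},\frac{N+r}{2}\Big).
\]
If $a=(c-1)/2$ and $b=\lfloor (N-r)/2\rfloor$ are fixed, then as $r\to\infty$ the right-hand side lies between two positive constant multiples of $2^r\,r^{(3a-b)/2}$.
\end{theorema}

The exponent $(3a-b)/2$ accounts both for the factor $3$ in \cref{thm_A} and for the examples of Iyengar and Walker. The inequality is valid for differential graded modules, and those examples have $a=0$ and $b=1$, so they attain it up to a constant factor. Raising $a$ by one gains a factor of $r^{3/2}$, while raising $b$ by one loses only $r^{1/2}$.

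The same method works at odd primes. We write $\Ch_n$ for the Chebyshev polynomial of degree $n$.

\begin{theorema}\label{thm_C}
Let $(\Z/p)^r$ act freely and cellularly on a finite complex $X$, with $\widetilde H^*(X;\F_p)$ concentrated in degrees $c,\ldots,N$ for some $c\geqslant r$. If $\lambda>1$ and $N+r\leqslant\lambda(c-r+1)$, then
\[
\dim H^*(X;\F_p)\ \geqslant\ 1+\tfrac12\,\Ch_{r-1}\Big(\frac{\lambda+1}{\lambda-1}\Big).
\]
In particular, $\dim H^*(X;\F_p)\geqslant 2^r$ holds for all $r$ if $\lambda=2$, for $r\geqslant5$ if $\lambda=3$, and for all $r$ beyond a bound depending only on $\lambda$ if $\lambda<9$.
\end{theorema}

These results do not settle either conjecture in general. They say almost nothing when $c=1$, as for nilmanifolds, and the last assertion of \cref{thm_B} shows that for each $c$ our inequality cannot give \cref{thm_A}\ref{i_general} in a larger range.

The main tool is borrowed from Boij--S\"oderberg theory. The line bundles in \cref{s_testing} are the supernatural ones of Eisenbud and Schreyer~\cite{ES}, and we pair them with differential graded modules as Eisenbud and Erman~\cite{EE} pair them with complexes. Boij--S\"oderberg theory for differential modules has been studied by Banks~\cite{Banks}, and Zoller~\cite{Zoller} has applied the theory for ordinary modules to toral rank. The closest precedent for \cref{thm_A} is Erman's theorem~\cite{Erman} that the Buchsbaum--Eisenbud--Horrocks conjecture holds for a graded module whose regularity is small compared with the degree of its first syzygies. In our notation, that result concerns resolutions with $N-r\leqslant 2c-2$.

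A Hirsch--Brown model has only one grading, so there is no Betti table to decompose. In \cref{s_testing} we show that its rank is nevertheless bounded below by~\eqref{e_extremal}. The quantity~\eqref{e_extremal} is estimated in \cref{s_polynomials}. Chebyshev polynomials suffice when $r$ is small compared with $c$, but for large $r$ one has to use that $P$ is constrained only at integers, and we do so with polynomials built from products of majority functions. \cref{thm_A,thm_B} are proved in \cref{s_TRC}, where they are applied to moment-angle complexes, and \cref{thm_C} is proved in \cref{s_p}.

\section{Preliminaries and notation}\label{s_prelim}

Spaces are assumed to be nonempty. We fix a field $k$ and an integer $r\geqslant1$, and write
\[
T=(S^1)^r\quad\text{and}\quad S=H^*(BT;k)=k[v_1,\ldots,v_r],\qquad |v_i|=2.
\]
Gradings are cohomological. By a \emph{finite minimal model} we mean a dg $S$-module of the form
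\[
\big(S\otimes W,\ \delta\big),\qquad \delta=\sum_s s\otimes\delta_s,
\]
where $W$ is a finite-dimensional graded vector space, $s$ runs over the nonconstant monomials of $S$, and $\delta_s\colon W\to W$ has degree $1-|s|$. Every $\delta_s$ lowers degree. The submodules $S\otimes W^{\leqslant n}$ therefore form a finite filtration by dg submodules, whose quotients $S\otimes W^n$ have zero differential.

Let $X$ be a finite $T$-CW complex. As in \cite[Section~4]{AB}, a quasi-isomorphism of dg algebras $C^*(BT;k)\to S$ allows us to regard $C^*(ET\times_TX;k)$ as an object of the derived category of dg $S$-modules, naturally in $X$. By the Eilenberg--Moore theorem, applying $k\otimes^{\rm L}_S-$ recovers $C^*(X;k)$. This object is thus represented by a finite minimal model $S\otimes H^*(X;k)$, the \emph{minimal Hirsch--Brown model}; see also \cite{AP} and \cite[Appendix~A]{AZ}. We refer to its coefficients $\delta_s$ as the cohomology operations of the action. Its cohomology $H^*_T(X;k)$ is finite-dimensional if the action is free, or if it is almost free and $k=\Q$.

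For $\zeta=(\zeta_1,\ldots,\zeta_{r-1})\in\R^{r-1}$ and $d\in\Z$ we use the notation
\[
P_\zeta(x)=\prod_{j=1}^{r-1}(\zeta_j-x),\qquad q_\zeta(d)=\big|\{j:\zeta_j<d\}\big|,\qquad n_\zeta(d)=2d-q_\zeta(d)-1.
\]

Finally, recall that $\Ch_n\big((y+y^{-1})/2\big)=(y^n+y^{-n})/2$. Transporting $\Ch_n$ from $[-1,1]$ to $[A,B]$ shows that
\begin{equation}\label{e_Cheb}
E_n(A,B)\geqslant \Ch_n\Big(\frac{B+A}{B-A}\Big)\quad\text{for }0<A<B.
\end{equation}
The quantity $E_n(A,B)$ can only increase when the interval is made smaller, and it is infinite when the interval contains at most $n$ integers.

\section{Testing Hirsch--Brown models against line bundles}\label{s_testing}

In this section we obtain linear inequalities among the Betti numbers of a finite minimal model with finite-dimensional cohomology, and combine them into a lower bound for its rank.

\subsection{Test modules}

The following construction is a differential graded version of the supernatural bundles of~\cite{ES}.

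\begin{lemma}\label{l_test}
For each $z\in\Z^{r-1}$ there is a dg $S$-module $C_z$ with the following properties:
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item $F\otimes_SC_z$ is acyclic for every finite minimal model $F$ with $\dim H^*(F)<\infty$;
\item $H^*(C_z)$ is the direct sum, over all $d\in\Z$, of a vector space of dimension $|P_z(d)|$ placed in degree $q_z(d)-2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=(\mathbb{P}^1_k)^{r-1}$, with coordinates $[x_j:y_j]$ on the $j$th factor, and consider the line bundles
\[
\mathcal L=\mathcal O(1,\ldots,1)\quad\text{and}\quad\mathcal E=\mathcal O(z_1-1,\ldots,z_{r-1}-1).
\]
Define sections $w_1,\ldots,w_r$ of $\mathcal L$ by $\prod_j(x_j+y_jt)=\sum_iw_it^{i-1}$. A product of nonzero polynomials is nonzero, so these sections have no common zero. As $\mathcal L$ is ample, the sets $U_i=\{w_i\neq0\}$ form an affine open cover $\mathcal U$ of $Y$. Using ordered \v Cech complexes, we put
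\[
C_z=\bigoplus_{d\in\Z}\check C^*\big(\mathcal U,\ \mathcal E\otimes\mathcal L^{-d}\big),
\]
where the $q$-cochains in the $d$th summand are given degree $q-2d$, and $v_i$ acts by multiplication by $w_i$.

The filtration of $C_z$ by \v Cech degree is finite. Each of its quotients is a direct sum of graded $S$-modules, on each of which some $v_i$ acts invertibly. If $\dim H^*(F)<\infty$, then $F[v_i^{-1}]$ is an acyclic semifree dg module over $S[v_i^{-1}]$, and so it is contractible. Hence $F$ tensors each of these quotients to an acyclic complex, which proves~(1).

The cohomology of $\mathcal O(z_j-1-d)$ on $\mathbb P^1$ has dimension $|z_j-d|$. It lies in degree $0$ if $d<z_j$ and in degree $1$ if $d>z_j$. Now (2) follows from the K\"unneth formula.
\end{proof}

\begin{proposition}\label{p_weighted}
Let $G\to F\to S\otimes W\to$ be an exact triangle of finite minimal models, with $\dim H^*(F)<\infty$. Suppose that $G$ has a direct summand with zero differential which is free on $\kappa$ generators of even nonpositive degree. Then for all real numbers $\zeta_1,\ldots,\zeta_{r-1}\geqslant1$ we have
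\begin{equation}\label{e_weighted}
\kappa\,P_\zeta(0)\ \leqslant\ \sum_{d\in\Z}|P_\zeta(d)|\,\dim W^{n_\zeta(d)}.
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $\zeta=z$ is integral. For $e\geqslant0$ we have $q_z(-e)=0$ and $P_z(-e)\geqslant P_z(0)$. By \cref{l_test}, a generator of degree $-2e$ of the given summand therefore contributes at least $P_z(0)$ to the dimension of $H^0(G\otimes_SC_z)$. Since $F\otimes_SC_z$ is acyclic, this group is isomorphic to $H^{-1}((S\otimes W)\otimes_SC_z)$. Filtering by the degree in $W$, we obtain
\[
\kappa P_z(0)\leqslant\sum_n\dim W^n\cdot\dim H^{-1-n}(C_z).
\]
The summand of $H^*(C_z)$ indexed by $d$ lies in degree $-1-n$ exactly when $n=n_z(d)$, so this is~\eqref{e_weighted}.

For general $\zeta$, choose $z_j\in\{\lfloor\zeta_j\rfloor,\lceil\zeta_j\rceil\}$ independently at random, with expected value $\zeta_j$. Let $d$ be an integer. The function $|x-d|$ is affine on $[\lfloor\zeta_j\rfloor,\lceil\zeta_j\rceil]$, so the expected value of $|P_z(d)|$ is $|P_\zeta(d)|$. Moreover, if $z_j\neq d$ then $z_j<d$ is equivalent to $\zeta_j<d$. Thus $n_z(d)=n_\zeta(d)$ whenever $P_z(d)\neq0$, and \eqref{e_weighted} follows by taking expectations in the integral case.
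\end{proof}

\subsection{The optimal test polynomial}

To turn~\eqref{e_weighted} into a bound for $\dim W$, we need each degree of $W$ to occur at most once on the right. This is automatic for the polynomial attaining~\eqref{e_extremal}, by Chebyshev's alternation argument.

\begin{lemma}\label{l_alternation}
Suppose that $A>0$ and that $I=[A,B]\cap\Z$ has at least $n+1$ elements. Then there is a unique polynomial $Q$ of degree at most $n$ with $|Q|\leqslant1$ on $I$ and $Q(0)=E_n(A,B)$. It has $n$ real roots $\zeta_j$, and there are points $d_j\in I$ with
\[
d_0<\zeta_1<d_1<\cdots<\zeta_n<d_n.
\]
The set of roots is symmetric about the midpoint of $I$.
\end{lemma}

\begin{proof}
The supremum is attained, by compactness, at some $Q$ with $Q(0)\geqslant 1$. List in order the points of $I$ at which $|Q|=1$. Suppose that the sign of $Q$ changes fewer than $n$ times along this list. Then some polynomial $R$ of degree less than $n$ has the same sign as $Q$ at all of these points. For small $\varepsilon>0$, the polynomial $Q-\varepsilon xR$ has absolute value less than $1$ on $I$ and has the same value at $0$ as $Q$. Rescaling it contradicts maximality. Hence $Q$ takes the values $\pm1$ alternately at some $d_0<\cdots<d_n$ in $I$, and this locates its roots.

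Conversely, let $Q'$ be any polynomial of degree at most $n$ which is bounded by $1$ on $I$ and alternates in this way at $n+1$ points. The Lagrange basis polynomials for these points have nonzero values of alternating sign at $0$. Therefore $|Q(0)|\leqslant|Q'(0)|$, with equality only if $Q=\pm Q'$, and so $Q=\pm Q'$ by maximality. This gives uniqueness. Taking $Q'$ to be the reflection of $Q$ gives the symmetry.
\end{proof}

\begin{corollary}\label{c_rank}
In the situation of \cref{p_weighted}, suppose that $\kappa\geqslant1$ and that $W$ is concentrated in degrees $\alpha,\ldots,\beta$, where $\alpha\geqslant0$. Then
\[
\dim W\ \geqslant\ \kappa\,E_{r-1}\Big(\frac{\alpha+1}{2},\frac{\beta+r}{2}\Big).
\]
\end{corollary}

\begin{proof}
Since $0\leqslant q_\zeta(d)\leqslant r-1$, only the integers in $I=[\frac{\alpha+1}2,\frac{\beta+r}2]\cap\Z$ contribute to~\eqref{e_weighted}. There are at least $r$ of them, as otherwise we could choose $P_\zeta$ to vanish on $I$. Let $Q$ be the polynomial of \cref{l_alternation} for $n=r-1$, and let $\zeta$ be its list of roots. Then $Q$ is a positive multiple of $P_\zeta$, so
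\[
\kappa\,Q(0)\leqslant\sum_{d\in I}\dim W^{n_\zeta(d)}.
\]
Any two roots have an integer strictly between them. Hence $q_\zeta(d+1)\leqslant q_\zeta(d)+1$, the function $n_\zeta$ is strictly increasing, and the sum is at most $\dim W$.
\end{proof}

The next theorem says that a model is large if the operations that hit degree zero all have high order.

\begin{theorem}\label{t_algebraic}
Let $F=S\otimes H$ be a finite minimal model with $\dim H^*(F)<\infty$, where $H$ lies in degrees $0,\ldots,N$ and $H^0\neq0$. Let $c\geqslant1$, and suppose that the operations $\delta_s\colon H^{|s|-1}\to H^0$ vanish whenever $|s|-1<c$. Then
\[
\dim H^{\geqslant c}\ \geqslant\ E_{r-1}\Big(\frac{c+1}{2},\frac{N+r}{2}\Big).
\]
\end{theorem}

\begin{proof}
Let $G=S\otimes H^{<c}$. By hypothesis the projection of $G$ onto its dg submodule $S\otimes H^0$ is a chain map, so $S$ is a direct summand of $G$. Now apply \cref{c_rank} to $G\to F\to F/G$, with $\kappa=1$ and $W=H^{\geqslant c}$.
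\end{proof}

\section{Polynomials bounded on an interval of integers}\label{s_polynomials}

This section contains the estimates for $E_n$. Throughout, $a$, $n$ and $h$ are nonnegative integers and $M=n+h$. We consider the $M+1$ integers in the interval $[a+1,a+1+M]$.

\subsection{Products of majority functions}

We first describe the admissible polynomials by generating functions.

\begin{lemma}\label{l_integral}
Let $\mu(t)=\sum_{j=0}^M\mu_jt^j$ be divisible by $(1-t)^h$, with $|\mu_j|\leqslant\binom Mj$ for all $j$. Then
\[
E_n(a+1,a+1+M)\ \geqslant\ \frac{(M+a+1)!}{a!\,M!}\int_0^1t^a\mu(t)\,dt.
\]
\end{lemma}

\begin{proof}
Let $P$ be the polynomial of degree at most $M$ with $P(a+1+j)=(-1)^j\mu_j/\binom Mj$ for $0\leqslant j\leqslant M$. The divisibility hypothesis says that
\[
\sum_j(-1)^j\binom Mj\,j^iP(a+1+j)=0\quad\text{for }0\leqslant i<h.
\]
The $M$th finite difference of a polynomial of degree exactly $M$ is nonzero, so these equations force $\deg P\leqslant M-h=n$. Lagrange interpolation gives
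\[
P(0)=\frac{(M+a+1)!}{a!\,M!}\sum_{j=0}^M\frac{\mu_j}{a+1+j},
\]
which is the stated expression.
\end{proof}

For $L\geqslant1$ let $\gamma_L=2^{-L}\sum_j|L-2j|\binom Lj$, the mean distance from the origin after $L$ steps of a simple random walk. It is given by the standard formula
\[
\gamma_{2l-1}=\gamma_{2l}=\frac{2l}{4^l}\binom{2l}{l}.
\]
The sequence $\gamma_{2l}^2/2l$ is increasing, the ratio of consecutive terms being $(2l+1)^2/(4l(l+1))$. Since $\gamma_4=3/2$, it follows that
\begin{equation}\label{e_gamma}
\gamma_L^2\geqslant\tfrac9{16}\cdot2\lceil L/2\rceil\quad\text{for }L\geqslant3.
\end{equation}

\begin{lemma}\label{l_majority}
Let $L_1,\ldots,L_h$ be positive integers, with sum $M$ if $h>0$. Then
\[
E_n(a+1,a+1+M)\ \geqslant\ 2^{n+h+1}\,\gamma_{L_1}\!\cdots\gamma_{L_h}\,\frac{h!}{a!}\cdot\frac{\prod_{j=1}^{a+1}(M+j)}{\prod_{j=1}^{h+1}(n+2a+2j)}.
\]
\end{lemma}

\begin{proof}
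Consider the generating polynomial of the majority function on $L$ inputs,
\[
m_L(t)=\sum_{j=0}^L\operatorname{sgn}(L-2j)\binom Ljt^j=(1-t)\varphi_L(t).
\]
The coefficients of $\varphi_L$ are the partial sums of those of $m_L$. They are therefore nonnegative and symmetric about $(L-1)/2$, and their sum is $-m_L'(1)=2^{L-1}\gamma_L$. By the inequality of arithmetic and geometric means, $\varphi_L(t)\geqslant2^{L-1}\gamma_L\,t^{(L-1)/2}$ for $t>0$.

Take $\mu=m_{L_1}\!\cdots m_{L_h}$ if $h>0$, and $\mu=(1+t)^n$ if $h=0$. In both cases $\mu$ satisfies the hypotheses of \cref{l_integral}, and
\[
\mu(t)\geqslant2^n\gamma_{L_1}\!\cdots\gamma_{L_h}\,t^{n/2}(1-t)^h\quad\text{for }0<t\leqslant1.
\]
It remains to use that $\int_0^1t^{a+n/2}(1-t)^h\,dt=2^{h+1}h!\big/\prod_{j=1}^{h+1}(n+2a+2j)$.
\end{proof}

\subsection{The critical interval}

The toral rank conjecture requires an estimate for $h=2a$ that is valid for all $a$ and $n$ with no loss in the constant.

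\begin{proposition}\label{p_critical}
For all $a,n\geqslant0$ we have $E_n(a+1,\,3a+n+1)>2^{n+1}-2$.
\end{proposition}

\begin{proof}
Write $E$ for the left-hand side. The case $n=0$ is clear. If $a=0$, then \cref{l_integral} with $\mu=(1+t)^n$ gives $E\geqslant2^{n+1}-1$. So we assume that $a,n\geqslant1$, and distinguish two cases.

\emph{Case 1: $n\leqslant6a$.} By~\eqref{e_Cheb} we have $E\geqslant\Ch_n(x)$, where
\[
x=1+\frac{2a+2}{2a+n}.
\]
For $n=1$ this gives $E>2$, and for $n=2$ it gives $E\geqslant\Ch_2(2)=7$. Let $n\geqslant3$. Then $x$ increases with $a$, and $a\geqslant n/6$, so $x\geqslant\frac54+\frac3{2n}$. Put $u=\frac7{4n}$ and $y=2(1+u)$. Since $u\leqslant\frac34$,
\[
\frac{y+y^{-1}}2=\frac54+u-\frac{u}{4(1+u)}\leqslant\frac54+\frac67u\leqslant x.
\]
Hence $E>y^n/2=2^{n-1}(1+\frac7{4n})^n$. The last factor increases with $n$. It exceeds $15/4$ for $n=3$ and exceeds $4$ for $n=4$, so $E>2^{n+1}-1$.

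\emph{Case 2: $n>6a$.} We apply \cref{l_majority} with $h=2a$, so that $M=n+2a\geqslant8a+1$. Write $M/2a=l+\theta$ with $l\geqslant4$ an integer and $0\leqslant\theta<1$. We take a proportion $\theta$ of the $L_i$ equal to $l+1$, and the rest equal to $l$. The geometric mean of the numbers $2\lceil L_i/2\rceil$ is $l+1$ if $l$ is odd. If $l$ is even, it is
\[
l(1+2/l)^\theta\geqslant l+\theta\,l\log(1+2/l)\geqslant l+\theta.
\]
In either case \eqref{e_gamma} gives $\gamma_{L_1}\!\cdots\gamma_{L_h}\geqslant(9M/32a)^a$. Therefore
\[
\frac{E}{2^{n+1}}\ \geqslant\ \Big(\frac98\Big)^{a}\frac{(2a)!}{a!\,a^a}\,\Phi(M),\qquad\text{where}\quad\Phi(M)=\frac{M^a\prod_{j=1}^{a+1}(M+j)}{\prod_{j=1}^{2a+1}(M+2j)}.
\]
The function $\Phi$ is a product of factors $(M+i)/(M+j)$ with $0\leqslant i<j$. It is thus increasing, and we may replace $M$ by $8a+1$. For $a=1$ the right-hand side is then $\frac94\cdot\frac6{13}=\frac{27}{26}>1$.

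Let $a\geqslant2$. We bound the factors of the denominator by their arithmetic mean, and pair the factors of $\prod(M+j)$ from the two ends. This gives
\[
\Phi(8a+1)\geqslant\Big(\frac{8a+1}{10a+3}\Big)^{a}\bigg(\frac{\sqrt{(8a+2)(9a+2)}}{10a+3}\bigg)^{a+1}\geqslant\Big(\frac{17}{23}\Big)^a\Big(\frac{\sqrt{360}}{23}\Big)^{a+1},
\]
because both fractions increase with $a$. Stirling's formula gives $(2a)!/(a!\,a^a)\geqslant\sqrt2\,e^{-1/(12a)}(4/e)^a\geqslant1.3\,(4/e)^a$. Altogether,
\[
\frac{E}{2^{n+1}}\ \geqslant\ 1.3\cdot\frac{\sqrt{360}}{23}\cdot\bigg(\frac{9}{2e}\cdot\frac{17\sqrt{360}}{529}\bigg)^{a}\ >\ 1.07\cdot(1.009)^a\ >\ 1.\qedhere
\]
\end{proof}

\subsection{Order of growth}

\begin{proposition}\label{p_growth}
Fix integers $0\leqslant a\leqslant b$. There are constants $C_1,C_2>0$ such that, for all large $r$,
\[
C_1\,2^rr^{(3a-b)/2}\ \leqslant\ E_{r-1}(a+1,\,b+r)\ \leqslant\ C_2\,2^rr^{(3a-b)/2}.
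\]
\end{proposition}

\begin{proof}
Put $n=r-1$ and $h=b-a$, so that $(3a-b)/2=a-h/2$. The lower bound follows from \cref{l_majority} and~\eqref{e_gamma}, with the $L_i$ as nearly equal as possible.

For the upper bound, let $g(t)=\sum_jg_jt^j=(1-t)^n(1+t)^h$ and
\[
K(t)=\sum_dK_dt^d=1-\eta\int_0^tu^ag(u)\,du,
\]
where $\eta>0$ is chosen so that $K(1)=0$. Since $\eta^{-1}\geqslant\int_0^1u^a(1-u)^n\,du$, we have $\eta=O(n^{a+1})$. The polynomial $K$ is divisible by $(1-t)^{n+1}$, so $\sum_dK_dP(d)=0$ whenever $\deg P\leqslant n$. Apart from $K_0=1$, its coefficients are supported in $[a+1,b+r]$. Therefore
\[
E_n(a+1,b+r)\leqslant\sum_{d>0}|K_d|=\eta\sum_j\frac{|g_j|}{a+1+j}.
\]
The $|g_j|$ with $j<n/3$ have sum at most $2^h\sum_{j<n/3}\binom nj=O(1.9^n)$. It is thus enough to show that $\sum_j|g_j|=O(2^nn^{-h/2})$, which is clear if $h=0$. Otherwise $g$ is a product of $h$ polynomials $(1-t)^L(1+t)$ with $|L-n/h|<1$, and the absolute values of the coefficients of such a polynomial sum to $2\binom L{\lfloor L/2\rfloor}=O(2^L/\sqrt L)$.
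\end{proof}

\section{The toral rank conjecture}\label{s_TRC}

In this section $k=\Q$, and $X$ is a finite $T$-CW complex on which $T$ acts almost freely. We write $F=S\otimes H^*(X)$ for its minimal Hirsch--Brown model and $b_n=\dim H^n(X)$, and we let $c=2a+1$.

\subsection{The general case}

\begin{proof}[Proof of \cref{thm_B}]
The operations $\delta_s$ have odd degree, so the hypothesis of \cref{t_algebraic} holds, and this gives the inequality. The integers in $[\frac{c+1}2,\frac{N+r}2]$ are $a+1,\ldots,b+r$. There are at least $r$ of them, since the bound is finite, and so $b\geqslant a$. The last assertion is now \cref{p_growth}.
\end{proof}

\begin{proof}[Proof of \cref{thm_A}\ref{i_general}]
The hypothesis $N-r\leqslant3c-2=6a+1$ says that $b\leqslant3a$. By \cref{thm_B} and \cref{p_critical},
\[
\dim H^{\geqslant c}(X)\geqslant E_{r-1}(a+1,3a+r)>2^r-2.
\]
The left-hand side is an integer, and $H^0(X)\neq0$.
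\end{proof}

\begin{remark}
By \cref{t_algebraic}, odd cohomology below degree $c$ may be allowed in both of these results, provided that the operations $\delta_s$ do not map it to $H^0(X)$.
\end{remark}

The range of \cref{thm_A} contains actions that are not MOD-formal, as the following simple example shows.

\begin{example}
Let $T^2$ act on $X=(S^3)^3\subset(\mathbb C^2)^3$ with weights $(v_1,v_1)$, $(v_1,v_2)$ and $(v_2,v_2)$. This action is free, with $c=3$ and $N-r=7=3c-2$. Its minimal Hirsch--Brown model is the Koszul complex on $v_1^2,v_1v_2,v_2^2$, which has rank $8$. The equivariant cohomology is the sum of $S/(v_1,v_2)^2$ in even degrees and its canonical module in odd degrees. The minimal free resolution of this module has rank $12$, so the action is not MOD-formal.
\end{example}

\subsection{Poincar\'e duality spaces}

To use duality we give the test polynomial a root at the position of the top class. The resulting linear factor counts each pair of complementary degrees with total weight at most one.

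\begin{proof}[Proof of \cref{thm_A}\ref{i_PD}]
Let $\rho=\dim H^*(X)$. Since $F$ becomes acyclic over the fraction field of $S$, it has equally many even and odd generators. Thus $\rho$ is even, and we may assume that $r\geqslant2$.

We apply \cref{p_weighted} with $G=S\otimes H^0(X)$, $\kappa=1$ and $W=H^{>0}(X)$. By duality, $W$ is concentrated in the degrees $[c,N-c]\cup\{N\}$. Put
\[
D=\big\lfloor(N+r)/2\big\rfloor\quad\text{and}\quad I=[a+1,\,D-a-1]\cap\Z,
\]
so that $N-1\leqslant2D-r\leqslant N$. Let $\zeta_{r-1}=D$, let $\zeta_1,\ldots,\zeta_{r-2}$ lie in $[a+1,D-a-1]\cup\{1\}$, and let $Q$ be a positive multiple of $\prod_{j\leqslant r-2}(\zeta_j-x)$.

We claim that only the $d\in I$ contribute to~\eqref{e_weighted}. Let $d\notin I$ be an integer with $P_\zeta(d)\neq0$. If $d\leqslant a$, then $n_\zeta(d)<c$. Otherwise $d\geqslant D-a$, and $d$ exceeds $\zeta_1,\ldots,\zeta_{r-2}$. If $d>D$, then $n_\zeta(d)=2d-r>N$. If $d<D$, then $n_\zeta(d)=2d-r+1$, and
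\[
N-c<2(D-a)-r+1\leqslant n_\zeta(d)\leqslant2D-r-1<N.
\]
This proves the claim. Dividing~\eqref{e_weighted} by $D$, we obtain
\begin{equation}\label{e_PD}
Q(0)\leqslant\sum_{d\in I}|Q(d)|\Big(1-\frac dD\Big)b_{n_\zeta(d)}.
\end{equation}

In particular $Q$ cannot be chosen to vanish on $I$, so $|I|\geqslant r-1$. We may therefore take $Q$ to be the polynomial of \cref{l_alternation} for $I$ and $n=r-2$. Let $I'\subseteq I$ be the set where $Q\neq0$. As in \cref{c_rank}, the function $n_\zeta$ is strictly increasing on $I'$. Its values lie in $[c,N-c]$, since this is so at the two endpoints of $I$. Define $w\colon\Z\to[0,1]$ by setting $w(n_\zeta(d))=1-d/D$ for $d\in I'$, and $w=0$ elsewhere. We claim that
\begin{equation}\label{e_pairs}
w(n)+w(N-n)\leqslant1\quad\text{for all }n.
\end{equation}
This needs proof only when $n=n_\zeta(d)$ and $N-n=n_\zeta(d')$ with $d,d'\in I'$. The roots of $Q$ are symmetric about $D/2$, so $D-d\in I'$ and $q_\zeta(d)+q_\zeta(D-d)=r-2$. It follows that
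\[
n_\zeta(d)+n_\zeta(D-d)=2D-r\leqslant N=n_\zeta(d)+n_\zeta(d').
\]
Hence $d'\geqslant D-d$, which is~\eqref{e_pairs}.

Since $b_n=b_{N-n}$, the inequalities~\eqref{e_PD} and~\eqref{e_pairs} give
\[
E_{r-2}(a+1,D-a-1)=Q(0)\leqslant\sum_{n=c}^{N-c}w(n)\,b_n\leqslant\frac{\rho-2}2.
\]
The hypothesis $N-r\leqslant4c-3=8a+1$ says that $D-a-1\leqslant3a+r-1$. By \cref{p_critical} the left-hand side therefore exceeds $2^{r-1}-2$. Thus $\rho>2^r-2$, and since $\rho$ is even, $\rho\geqslant2^r$.
\end{proof}

\subsection{Moment-angle complexes}

Let $K$ be a simplicial complex of dimension $\ell-1$ on $m$ vertices, and let $\mathcal Z_K$ be its moment-angle complex. Ustinovskii~\cite{U} and Cao and L\"u~\cite{CL} proved that $\dim H^*(\mathcal Z_K)\geqslant2^{m-\ell}$. This gives~\eqref{e_TRC} for the subtori of the standard torus $T^m$ that act almost freely, as these have rank at most $m-\ell$. If $K$ is sufficiently neighbourly, we can now treat all actions.

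\begin{corollary}
Suppose that every set of $q$ vertices is a face of $K$. Assume either that $3q\geqslant\ell-1$, or that $K$ triangulates a sphere and $4q\geqslant\ell-1$. Then~\eqref{e_TRC} holds for every almost free action on a finite $T$-CW complex having the rational cohomology ring of $\mathcal Z_K$.
\end{corollary}

\begin{proof}
By the bound just recalled we may assume that $r>m-\ell$. Since $\dim\mathcal Z_K=m+\ell$, we then have $N-r\leqslant2\ell-1$. In Hochster's decomposition \cite[Section~4.5]{BP}, the group $\widetilde H^i(K_J)$ contributes to $H^*(\mathcal Z_K)$ in degree $i+|J|+1$. For $J\neq\varnothing$, it vanishes unless $|J|\geqslant q+1$ and $i\geqslant q-1$. Hence $\widetilde H^n(\mathcal Z_K)=0$ for $n<c=2q+1$.

If $3q\geqslant\ell-1$, then $2\ell-1\leqslant3c-2$. If $K$ triangulates a sphere and $4q\geqslant\ell-1$, then $H^*(\mathcal Z_K)$ satisfies Poincar\'e duality \cite[Section~4.6]{BP} and $2\ell-1\leqslant4c-3$. In both cases \cref{thm_A} applies.
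\end{proof}

\section{Free actions of elementary abelian \texorpdfstring{$p$}{p}-groups}\label{s_p}

We now take $k=\F_p$ and induce the action up to a torus. This can multiply the total Betti number by $2^r$, but all except a factor of $2$ is recovered through the number $\kappa$ in \cref{c_rank}.

\begin{proof}[Proof of \cref{thm_C}]
Regard $V=(\Z/p)^r$ as a subgroup of $T$, and let $\rho=\dim H^*(X)$. The projection
\[
\pi\colon T\times_VX\longrightarrow T/V
\]
is a map of finite free $T$-complexes, and it is a fibre bundle with fibre $X$. It induces a map of minimal Hirsch--Brown models $G\to F$, which we complete to an exact triangle $G\to F\to S\otimes W\to$ of finite minimal models. Here $H^*(F)=H^*(X/V)$ is finite-dimensional.

The cohomology $H^*(G)=H^*(BV)$ is free over $S$, so $G=S\otimes H^*(T/V)$ has zero differential. It has $\binom rj$ generators in degree $j$.

The space $W$ is the cohomology of the mapping cone of $\pi^*$ on ordinary cochains. It is computed by a Serre spectral sequence starting from $H^*(T/V;\widetilde H^*(X))$, with local coefficients. The torus $T/V$ has a cell structure with $2^r$ cells, so
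\[
\dim W\leqslant2^r(\rho-1),
\]
and $W$ is concentrated in degrees $c,\ldots,N+r$.

Now lower all degrees in the triangle by $r$. Then $G$ has $2^{r-1}$ generators of even nonpositive degree, and $W$ lies in degrees $c-r,\ldots,N$. By \cref{c_rank} and~\eqref{e_Cheb},
\[
2^r(\rho-1)\ \geqslant\ 2^{r-1}E_{r-1}\Big(\frac{c-r+1}2,\frac{N+r}2\Big)\ \geqslant\ 2^{r-1}\,\Ch_{r-1}\Big(\frac{\lambda+1}{\lambda-1}\Big),
\]
which is the stated inequality.

For the consequences, note that the recurrence $\Ch_{n+1}=2x\Ch_n-\Ch_{n-1}$ gives $\Ch_{n+1}(x)\geqslant3\Ch_n(x)$ for $x\geqslant2$ and $n\geqslant1$. When $\lambda=3$ we have $\Ch_4(2)=97$, and so $\rho\geqslant2^r$ for $r\geqslant5$. When $\lambda=2$ we have $\Ch_2(3)=17$, and so $\rho\geqslant2^r$ for $r\geqslant3$. In this case the inequality also gives $\rho\geqslant2$ for $r=1$ and $\rho\geqslant3$ for $r=2$; the value $\rho=3$ is impossible for $r=2$ because $p^2$ divides the Euler characteristic of $X$. Finally,
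\[
\Ch_{r-1}\Big(\frac{\lambda+1}{\lambda-1}\Big)\geqslant\frac12\bigg(\frac{\sqrt\lambda+1}{\sqrt\lambda-1}\bigg)^{r-1},
\]
and the base of this exponential exceeds $2$ when $\lambda<9$.
\end{proof}

\end{document}
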